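\documentclass{amsart}

\usepackage{a4wide}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\qt}{\widetilde{q}}
\newcommand{\tw}{\widetilde{t}}
\newcommand{\Kt}{\widetilde{K}}

\title[The bilinear formula for the hyperbolic hypergeometric function]
{A short proof of the bilinear formula for the hyperbolic hypergeometric function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Van de Bult, Rains and Stokman wrote the $7$-parameter hyperbolic hypergeometric function as a sum
of two products of trigonometric hypergeometric integrals, in bases related by modular inversion.
We derive their formula from Shintani's product for the hyperbolic gamma function, using only the
theorems of Cauchy and Liouville. No series transformation, beta integral, Weyl group symmetry or
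elliptic hypergeometric integral is needed.
\end{abstract}

\maketitle

\section{Introduction}

The Gauss hypergeometric function has analogues built from each of Ruijsenaars' \cite{Ruijs}
generalized gamma functions. The hyperbolic analogue $S_h$, introduced by Spiridonov \cite{Spir},
is an integral over the real line involving two periods $\omega_1$ and $\omega_2$. The trigonometric
analogue has two integral representations $S_t$ and $U_t$, both over circles and involving a single base.
When $\omega_1/\omega_2$ is not real, Shintani's \cite{Shintani} product expresses the hyperbolic
gamma function through two trigonometric ones, with bases $q$ and $\qt$ related by modular inversion.
Van de Bult, Rains and Stokman \cite[Thm.~6.1]{BRS} lifted this to the level of hypergeometric functions:
$S_h$ is a sum of two explicit multiples of products $U_t(\,\cdot\,;\qt)S_t(\,\cdot\,;q)$. By degeneration they
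deduced an expression for Ruijsenaars' $R$-function in terms of Askey-Wilson functions.
The present paper gives a simpler proof of this bilinear formula (Theorem \ref{main} below).

The only earlier proof known to us is the one in \cite{BRS}. It folds the hyperbolic integral onto a
circle by the method of Stokman \cite[\S 2]{Stokman}, and expands the resulting ${}_{10}\psi_{10}$ series
in three ${}_{10}\phi_9$ series by the Sears-Slater type transformation \cite[(5.6.3)]{GR}.
One of the three terms is then eliminated by a three term relation for $S_t$. That relation is obtained
as a limit of an elliptic contiguous relation, which is derived from the $E_7$-symmetry of the
elliptic hypergeometric function, and hence from the elliptic beta integral.

We keep the folding and remove the other ingredients. The starting point is that the hyperbolic integrand
is exactly a product $K(x)\Kt(y)$, where $K$ and $\Kt$ are the same function in the two bases,
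holomorphic on the closed unit disc and zero at the origin. The folded integrand is then
\[
K(x)\Phi(y)+K(x^{-1})\Phi(\qt/y),\qquad \Phi(y)=\sum_{n\geq 0}\Kt(\qt^{\,n}y).
\]
By Cauchy's Theorem we may subtract any constant from $\Phi$ without changing the integral.
For the right constant, one application of Liouville's Theorem splits the folded integrand into two
integrands of type $S_t$. Their coefficients contain differences of two values of $\Phi$, and such a
difference is the residue expansion of $U_t$.

Several of these ideas have precedents. Factorization into a $q$-part and a $\qt$-part underlies
the work of Beem, Dimofte and Pasquetti \cite{BDP} and of Garoufalidis and Kashaev \cite{GK}.
That the Sears-Slater transformation is an interpolation formula for theta functions is explained by
Ito and Sanada \cite{IS} and by Ito and Noumi \cite{IN}. Similar Liouville arguments, and symmetrized
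products of theta functions, are used by Rosengren \cite{Ros}; symmetrization also
appears in \cite[Prop.~5.7]{BRS}. The residue expansion of $U_t$ is \cite[Lemma 5.5]{BRS}, and we prove it
again in the form required here. Our contribution is to combine the factorization with the subtraction of a constant, so that the two
terms of the formula appear at once.

In Section 2 we recall Shintani's product and define the three integrals. In Section 3 we fold,
interpolate, and identify the coefficients.

\subsection{Notation}

Throughout, $\Re(\omega_1)>0$, $\Re(\omega_2)>0$ and $\Im(\omega_1/\omega_2)>0$. With $e(z)=\exp(2\pi iz)$ we put
\[
\omega=\frac{\omega_1+\omega_2}{2},\qquad q=e(\omega_1/\omega_2)=e(2\omega/\omega_2),\qquad
\qt=e(-\omega_2/\omega_1)=e(-2\omega/\omega_1),
\]
so that $|q|,|\qt|<1$. We fix a square root of $\qt$, and write $\Lambda=\mathbb{Z}i\omega_1+\mathbb{Z}i\omega_2$.
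The positively oriented unit circle is $\mathbb{T}$. As in \cite{GR},
$(a;q)_\infty=\prod_{n\geq 0}(1-aq^n)$ and $\theta(a;q)=(a;q)_\infty(q/a;q)_\infty$.
Several arguments, or a sign $\pm$ in an argument, indicate a product. The zeros of $\theta(\,\cdot\,;q)$ are simple and
form the set $q^{\mathbb{Z}}$, and
\begin{equation}\label{theta}
\theta(q/a;q)=\theta(a;q),\qquad \theta(qa;q)=\theta(1/a;q)=-a^{-1}\theta(a;q).
\end{equation}

\section{Hyperbolic and trigonometric hypergeometric integrals}

\subsection{The hyperbolic gamma function}

The hyperbolic gamma function \cite{Ruijs} is the meromorphic continuation of
\[
G(z)=\exp\left(i\int_0^\infty\Bigl(\frac{\sin(2zt)}{2\sinh(\omega_1t)\sinh(\omega_2t)}-\frac{z}{\omega_1\omega_2t}\Bigr)\frac{dt}{t}\right),
\qquad |\Im(z)|<\Re(\omega).
\]
The exponent is odd, so $G(z)G(-z)=1$. The one special function identity that we quote is
Shintani's product \cite{Shintani} (see also \cite[Prop.~A.1]{Stokman}),
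\begin{equation}\label{Sh}
G(z)=\kappa\, e\Bigl(-\frac{z^2}{4\omega_1\omega_2}\Bigr)
\frac{\bigl(e((iz+\omega)/\omega_2);q\bigr)_\infty}{\bigl(e((iz-\omega)/\omega_1);\qt\bigr)_\infty},
\qquad \kappa=e\Bigl(-\frac{\omega_1^2+\omega_2^2}{48\,\omega_1\omega_2}\Bigr).
\end{equation}
Inserting \eqref{Sh} in $G(z)G(-z)=1$, with $iz=a-\omega$, gives Jacobi's transformation
\begin{equation}\label{Jacobi}
\theta\bigl(e(a/\omega_2);q\bigr)=\kappa^{-2}\,e\Bigl(-\frac{(a-\omega)^2}{2\omega_1\omega_2}\Bigr)\,
\theta\bigl(e(-a/\omega_1);\qt\bigr).
\end{equation}

\subsection{The three integrals}

We follow the conventions of \cite{BRS}. Let $\mathcal{G}$ be the hyperplane of all $u\in\mathbb{C}^8$ with
$\sum_{j=1}^8u_j=4i\omega$. For $u\in\mathcal{G}$ with $\Im(u_j-i\omega)<0$ for all $j$, the hyperbolic hypergeometric function is
\[
S_h(u)=\int_{\mathbb{R}}I_h(z)\,dz,\qquad I_h(z)=\frac{G(i\omega\pm 2z)}{\prod_{j=1}^8G(u_j\pm z)}.
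\]
For generic $v\in\mathbb{C}^8$ with $\prod_{j=1}^8v_j=1$, the trigonometric integrals are
\begin{align*}
S_t(v;q)&=\int_{\mathcal{C}}\frac{(w^{\pm 2},w^{\pm 1}/v_1,w^{\pm 1}/v_8;q)_\infty}{\prod_{j=2}^7(v_jw^{\pm 1};q)_\infty}\frac{dw}{2\pi iw},\\
U_t(v;q)&=2\int_{\mathcal{C}'}\frac{\theta(v_1v_8/\mu w,w/\mu;q)}{\theta(v_1/\mu,v_8/\mu;q)}\Bigl(1-\frac{w^2}{q}\Bigr)
\prod_{j=2}^7\frac{(w/v_j;q)_\infty}{(v_jw;q)_\infty}\prod_{j=1,8}\frac{1}{(v_jw/q,v_j/w;q)_\infty}\frac{dw}{2\pi iw}.
\end{align*}
Each contour is a deformation of $\mathbb{T}$ which encloses the sequences of poles tending to $0$ and excludes those
tending to $\infty$. The number $\mu$ is generic; Lemma \ref{res} will show that its value is immaterial.
As usual, $S_h$, $S_t$ and $U_t$ also denote the meromorphic continuations in the parameters. Near any parameter value these are given
by the integral over a fixed contour, corrected by the residues at the finitely many poles on the wrong side of it.

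\section{The bilinear formula}

\subsection{Factorization and folding}

For $u\in\mathcal{G}$ and $j=1,\ldots,8$ we set
\begin{equation}\label{par}
a_j=\omega+iu_j,\qquad t_j=e(a_j/\omega_2),\qquad s_j=e(-a_j/\omega_1),\qquad
\tw_j=\qt/s_j=e((iu_j-\omega)/\omega_1).
\end{equation}
Then $\sum_ja_j=4\omega$, whence $\prod_jt_j=q^2$ and $\prod_js_j=\qt^{\,2}$.
The letters $x$ and $y$ will always be tied to $z$ by
\[
x=e(iz/\omega_2),\qquad y=e(iz/\omega_1).
\]
Replacing $z$ by $-z$, by $z-i\omega_1$ or by $z+i\omega_2$ turns $(x,y)$ into $(x^{-1},y^{-1})$, $(qx,y)$ or $(x,\qt y)$, respectively.
At $z=ia_j$ we have $(x,y)=(t_j^{-1},s_j)$. Define
\[
K(x)=x(1-x^2)\prod_{j=1}^8\frac{(qx/t_j;q)_\infty}{(t_jx;q)_\infty},\qquad
\Kt(y)=y(1-y^2)\prod_{j=1}^8\frac{(\qt y/s_j;\qt)_\infty}{(s_jy;\qt)_\infty}.
\]

\begin{lemma}\label{fact}
The hyperbolic integrand factorizes as $I_h(z)=K(x)\Kt(y)$.
\end{lemma}
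\begin{proof}
Use $G(-z)=G(z)^{-1}$ to write $I_h(z)$ as the product of the following quotients, which we evaluate by \eqref{Sh}:
\[
\frac{G(2z+i\omega)}{G(2z-i\omega)}=\frac{(1-x^2)(1-y^2)}{xy},\qquad
\frac{G(z-u_j)}{G(z+u_j)}=e\Bigl(\frac{zu_j}{\omega_1\omega_2}\Bigr)
\frac{(qx/t_j;q)_\infty}{(t_jx;q)_\infty}\frac{(\qt y/s_j;\qt)_\infty}{(s_jy;\qt)_\infty}.
\]
The eight exponentials multiply to $e(4i\omega z/\omega_1\omega_2)=x^2y^2$.
\end{proof}

Let $\mathcal{D}$ be the set of $u\in\mathcal{G}$ such that all $a_j$ lie in the cone $\mathbb{R}_{>0}\omega_1+\mathbb{R}_{>0}\omega_2$ and
the sixteen points $\pm ia_j$ are distinct modulo $\Lambda$. This is a nonempty open subset of $\mathcal{G}$: the first
condition holds near $a_1=\cdots=a_8=\omega/2$, and the second removes a locally finite union of hyperplanes.
\emph{In the remaining lemmas we assume $u\in\mathcal{D}$.}

We then have $\Im(u_j-i\omega)=-\Re(a_j)<0$ and $|t_j|,|s_j|<1$. In particular $K$ and $\Kt$ are holomorphic on the closed unit disc,
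and they vanish at $0$. The series
\[
\Phi(y)=\sum_{n=0}^\infty\Kt(\qt^{\,n}y)
\]
therefore defines a meromorphic function on $\mathbb{C}$. Its poles are at most simple and lie at the points $s_j^{-1}\qt^{\,-m}$ ($m\geq 0$).
Next we write $K(x)=W(x)k(x)$, where
\[
W(x)=\frac{(x^{\pm 2};q)_\infty}{\prod_{j=1}^8(t_jx^{\pm 1};q)_\infty}=W(x^{-1}),\qquad
k(x)=\frac{x\prod_{j=1}^8\theta(t_j/x;q)}{\theta(x^{-2};q)},
\]
and we introduce
\begin{equation}\label{F}
F(z)=k(x)\bigl(\Phi(y)-\Phi(s_8)\bigr)+k(x^{-1})\bigl(\Phi(\qt/y)-\Phi(s_8)\bigr).
\end{equation}

\begin{lemma}\label{fold}
The function $F$ is even and $i\omega_2$-periodic, and
\[
S_h(u)=\int_0^{i\omega_2}W(x)F(z)\,dz.
\]
\end{lemma}
\begin{proof}
On the sector $z=r+i\omega_2\xi$ ($r,\xi\geq 0$) we have
\[
|x|=\exp\bigl(-2\pi r\Re(\omega_2^{-1})\bigr)\leq 1,\qquad |y|=|\qt|^{\xi}\exp\bigl(-2\pi r\Re(\omega_1^{-1})\bigr)\leq 1.
\]
By Lemma \ref{fact}, $I_h$ is holomorphic there and is $O(|y|)$, so it decays exponentially. Since $I_h$ is even, the contour $\mathbb{R}$ may be
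rotated to $i\omega_2\mathbb{R}$. Cutting this line into periods gives $S_h(u)=\int_0^{i\omega_2}P(z)\,dz$, with the even and $i\omega_2$-periodic function
\[
P(z)=\sum_{n\in\mathbb{Z}}I_h(z+in\omega_2)=\sum_{n\geq 0}I_h(z+in\omega_2)+\sum_{n\geq 1}I_h(-z+in\omega_2)
=K(x)\Phi(y)+K(x^{-1})\Phi(\qt/y).
\]
Now $W(x)F(z)=P(z)-\Phi(s_8)\bigl(K(x)+K(x^{-1})\bigr)$, so $F$ is even and $i\omega_2$-periodic as well. For continuous $f$ on $\mathbb{T}$,
\begin{equation}\label{mean}
\int_0^{i\omega_2}f(x^{\pm 1})\,dz=i\omega_2\int_{\mathbb{T}}f(w)\frac{dw}{2\pi iw}\qquad\text{for either choice of sign}.
\end{equation}
For $f=K$ this equals $i\omega_2K(0)=0$, which completes the proof.
\end{proof}

\subsection{Interpolation}

The symbol $(u_6\leftrightarrow u_7)$ stands for the preceding term with $u_6$ and $u_7$ interchanged.

\begin{lemma}\label{interp}
We have $F(z)=C\,\theta(t_6x^{\pm 1},t_8x^{\pm 1};q)+(u_6\leftrightarrow u_7)$, where
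\[
C=\bigl(\Phi(s_7)-\Phi(s_8)\bigr)\frac{\prod_{j=1}^5\theta(t_jt_7;q)}{t_7\,\theta(t_6/t_7,t_8/t_7;q)}.
\]
\end{lemma}
\begin{proof}
The poles of $\Phi(y)$ lie in the cosets $-ia_j+\Lambda$, where $k(x)$ vanishes. Those of $\Phi(\qt/y)$ lie in the cosets
$ia_j+\Lambda$, where $k(x^{-1})$ vanishes. So the only possible poles of $F$ are those of $k(x)$ and $k(x^{-1})$, which are at most simple and lie in $\frac12\Lambda$.
Moreover $\Phi(\qt/y)$ is regular at $y=s_l$, its poles being among the points $s_j\qt^{\,m}$ with $m\geq 1$.
The second term of \eqref{F} thus vanishes at $z=ia_l$, and
\begin{equation}\label{values}
F(ia_l)=\bigl(\Phi(s_l)-\Phi(s_8)\bigr)\,t_l^{-1}\prod_{j\neq l}\theta(t_jt_l;q).
\end{equation}

Let $R(z)$ be the difference of the two sides of the asserted identity. By \eqref{values}, $R$ vanishes at $ia_6$, $ia_7$ and $ia_8$.
By \eqref{theta} and $\prod_jt_j=q^2$, each of $k(x)$, $k(x^{-1})$ and $\theta(t_jx^{\pm 1},t_lx^{\pm 1};q)$ is multiplied by
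$q^{-2}x^{-4}$ under $x\mapsto qx$. Together with Lemma \ref{fold}, this shows that
\[
R(z)/\theta(t_6x^{\pm 1},t_7x^{\pm 1};q)
\]
is an even elliptic function with respect to $\Lambda$. The zeros $\pm ia_6+\Lambda$ and $\pm ia_7+\Lambda$ of the denominator are simple and are
zeros of $R$. An even elliptic function is also even about each point of $\frac12\Lambda$, so it cannot have a simple pole there.
The quotient is therefore entire, hence constant, and it vanishes at $ia_8$.
\end{proof}

\subsection{The coefficients}

\begin{lemma}\label{res}
For $v=\bigl(\qt^{\frac12}s_8,\qt^{-\frac12}s_1,\ldots,\qt^{-\frac12}s_6,\qt^{\frac12}s_7\bigr)$ and every generic $\mu$,
\[
\Phi(s_7)-\Phi(s_8)=\tfrac12(\qt,\qt;\qt)_\infty\,s_7\,\theta(s_8/s_7;\qt)\,U_t(v;\qt).
\]
\end{lemma}
\begin{proof}
Substituting $w=\qt^{\frac12}y$ and $\mu=\qt^{\frac12}\nu$ in the definition of $U_t$ gives
\[
U_t(v;\qt)=2\int_{\mathbb{T}}\Kt(y)E(y)\frac{dy}{2\pi iy},\qquad
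E(y)=\frac{\theta(s_7s_8/\nu y,y/\nu;\qt)}{y\,\theta(s_7/\nu,s_8/\nu,s_7/y,s_8/y;\qt)}.
\]
Here $\mathbb{T}$ is an admissible contour because $|s_j|<1$. It encloses the poles $s_7\qt^{\,n}$ and $s_8\qt^{\,n}$ ($n\geq 0$) and no others
in $\mathbb{C}^\times$; the poles of $E$ with $n<0$ are zeros of $\Kt$.
By \eqref{theta} we have $E(\qt y)=E(y)$. The residue of $E(y)\,dy/y$ at $s_7\qt^{\,n}$ is thus independent of $n$, and it equals
$1/\bigl((\qt,\qt;\qt)_\infty s_7\theta(s_8/s_7;\qt)\bigr)$. Interchanging $s_7$ and $s_8$ changes the sign of this number, again by \eqref{theta}.
Now shrink the contour through circles $|y|=r|\qt|^N$ that avoid the poles. On these $E$ is bounded uniformly in $N$ and $\Kt$ tends to $0$.
Summing the residues gives the result.
\end{proof}

We can now prove the formula of van de Bult, Rains and Stokman.

\begin{thm}[{\cite[Thm.~6.1]{BRS}}]\label{main}
With $t_j$ and $\tw_j$ as in \eqref{par}, the following identity of meromorphic functions holds on $\mathcal{G}$:
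\begin{align*}
S_h(u)={}&\omega_2\,e\Bigl(\frac{2\omega^2+\sum_{j=1}^5u_j^2-u_6^2+u_7^2-u_8^2}{2\omega_1\omega_2}\Bigr)
\frac{(\qt,\qt;\qt)_\infty}{2}\,\frac{\prod_{j=1}^5\theta(\tw_j\tw_7/\qt;\qt)}{\theta(\tw_7/\tw_6;\qt)}\\
&\times U_t\bigl(\qt^{\frac32}/\tw_8,\qt^{\frac12}/\tw_1,\ldots,\qt^{\frac12}/\tw_6,\qt^{\frac32}/\tw_7;\qt\bigr)\,
S_t\bigl(t_6/q,t_1,\ldots,t_5,t_7,t_8/q;q\bigr)\\
&+(u_6\leftrightarrow u_7).
\end{align*}
\end{thm}
\begin{proof}
By analytic continuation it suffices to take $u\in\mathcal{D}$, a set which is stable under permutations of the $u_j$.
The product $W(x)\theta(t_6x^{\pm 1},t_8x^{\pm 1};q)$ is the integrand of the function $S_t$ in the statement, and $\mathbb{T}$ is an
admissible contour for it. Hence Lemmas \ref{fold} and \ref{interp} and \eqref{mean} give
\begin{equation}\label{two}
S_h(u)=i\omega_2\,C\,S_t\bigl(t_6/q,t_1,\ldots,t_5,t_7,t_8/q;q\bigr)+(u_6\leftrightarrow u_7).
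\end{equation}
The vector $v$ of Lemma \ref{res} is the argument of $U_t$ in the statement, and by that lemma
\[
iC=\frac{(\qt,\qt;\qt)_\infty}{2}\,U_t(v;\qt)\,M,\qquad
M=\frac{is_7}{t_7}\,\frac{\theta(s_8/s_7;\qt)\prod_{j=1}^5\theta(t_jt_7;q)}{\theta(t_6/t_7,t_8/t_7;q)}.
\]
It remains to rewrite $M$ in base $\qt$. Apply \eqref{Jacobi} with $a=a_j+a_7$ ($j\leq 5$) and $a=a_j-a_7$ ($j=6,8$).
Since $i\kappa^{-6}=e(\omega^2/2\omega_1\omega_2)$ and $s_7/t_7=e(-2\omega a_7/\omega_1\omega_2)$, we find
\[
M=e\Bigl(\frac{Q}{2\omega_1\omega_2}\Bigr)\frac{\prod_{j=1}^5\theta(s_js_7;\qt)}{\theta(s_6/s_7;\qt)},\qquad
Q=\omega^2-4\omega a_7-\sum_{j=1}^5(iu_j+a_7)^2+\sum_{j=6,8}(iu_j-a_7)^2.
\]
The balancing condition reads $\sum_{j\neq 7}iu_j=-3\omega-a_7$, so
\[
Q-\sum_{j=1}^5u_j^2+u_6^2+u_8^2=\omega^2-4\omega a_7+2a_7(3\omega+a_7)-3a_7^2=2\omega^2-(a_7-\omega)^2=2\omega^2+u_7^2.
\]
Finally $s_6/s_7=\tw_7/\tw_6$, and $\theta(s_js_7;\qt)=\theta(\tw_j\tw_7/\qt;\qt)$ by \eqref{theta}. Thus \eqref{two} is the asserted identity.
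\end{proof}

\begin{remark}
The two main inputs of the earlier proof correspond to the two parts of $F$. Interpolating
$k(x)\Phi(y)+k(x^{-1})\Phi(\qt/y)$ at $ia_6$, $ia_7$, $ia_8$ gives the expansion of the ${}_{10}\psi_{10}$ series.
Interpolating $k(x)+k(x^{-1})$ at the same points, and integrating against $W$, gives the three term relation \cite[(6.7)]{BRS}.
The combination \eqref{F} vanishes at $ia_8$, so the third term never arises and neither identity is needed separately.
\end{remark}

\end{document}
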